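\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cum}{Cum}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Asymptotic Inference of Autocovariances without Weak Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop the theory of the correlogram with unboundedly many lags for
stationary ergodic martingale differences, with no mixing, cumulant or
physical dependence assumption. A recentered Box--Pierce statistic is shown to
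be asymptotically normal for \emph{every} such process with a finite fourth
moment. This yields a necessary and sufficient condition for Hong's central
limit theorem. Given a moment of order above four and a nondegenerate
volatility, the largest studentized autocovariance has a Gumbel limit as soon
as the $m$-step forecast of the volatility settles at the rate
$o(1/\log\log m)$. The normal and Gumbel limits extend to ARMA residuals. We
also prove a normal comparison principle for multilinear forms in martingale
differences, and disprove a conjecture of Xiao and Wu on the summability of
cumulants.
\end{abstract}

\section{Introduction}

Let $(X_i)_{i\in\Z}$ be a stationary process with mean zero and
autocovariances $\gamma_k$. From a sample $X_1,\ldots,X_n$ one computes
\[
 R_k=\sum_{i=k+1}^nX_{i-k}X_i,\qquad V_k=\sum_{i=k+1}^nX_{i-k}^2X_i^2,
\]
and then the sample autocovariance $\hat\gamma_k=R_k/n$, the sample
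autocorrelation $\hat r_k=\hat\gamma_k/\hat\gamma_0$, and the studentized
autocovariance $t_k=R_k/\sqrt{V_k}$, where $0/0=0$. A principal use of these
statistics is to test whether a series, or the error of a fitted model, is
unpredictable, that is, a martingale difference sequence. At a fixed lag the
null theory needs nothing beyond ergodicity. By the theorem of Billingsley
(1961) and Ibragimov (1963), $t_k\Rightarrow\NN(0,1)$ whenever
$0<\E X_0^2X_k^2<\infty$. When the number of lags grows with $n$, the available
theory for both the quadratic ($\LL^2$) and the maximum ($\LL^\infty$)
deviations rests on weak dependence. This excludes long memory in volatility,
which is widely reported for the financial series to which the tests are
applied. Our goal is to find out how much of the theory holds in the generality
of the Billingsley--Ibragimov theorem.

\subsection{The $\LL^2$ Theory}

For independent and identically distributed (iid) observations, Hong (1996)
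proved that the statistic of Box and Pierce (1970) satisfies
\begin{equation}\label{eq:hong}
 \frac1{\sqrt{2s_n}}\sum_{k=1}^{s_n}\big[n\hat r_k^2-(1-k/n)\big]
 \Rightarrow\NN(0,1)
\end{equation}
if $s_n\to\infty$ and $s_n/n\to0$. How far independence can be relaxed has been
a central question since. Martingale differences were treated by Hong and Lee
(2003), and related spectral tests by Deo (2000) and Hong and Lee (2005). Shao
(2011) obtained \eqref{eq:hong} for white noise with eight moments and
geometrically decaying dependence, when $\log n=o(s_n)$ and $s_n=o(\sqrt n)$.
Xiao and Wu (2011) allowed $s_n=O(n^\eta)$, $\eta<1$, and required
$\sum_kk^6\delta_8(k)<\infty$, where $\delta_p$ is the physical dependence
measure of Wu (2005). To our knowledge, all existing results put quantitative
restrictions on the dependence in the higher moments.

We show that, for martingale differences, dependence affects only the centering
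and the scale in \eqref{eq:hong}, and that both can be read off the data. The
resulting statistic is asymptotically normal under ergodicity and four moments,
over the whole of Hong's range of lags. We then determine exactly when
\eqref{eq:hong} itself is correct. The answer involves only the autocovariances
of $(X_i^2)$.

\subsection{The $\LL^\infty$ Theory}

Write $a_n=(2\log n)^{-1/2}$ and
$b_n=(2\log n)^{1/2}-(8\log n)^{-1/2}(\log\log n+\log4\pi)$. For an
uncorrelated process, a conjecture of Wu (2009) reads
\begin{equation}\label{eq:wu}
 P\Big(\max_{1\le k\le s_n}\sqrt n\,|\hat\gamma_k|/\gamma_0
 \le a_{2s_n}x+b_{2s_n}\Big)\to\exp(-e^{-x}).
\end{equation}
It was confirmed by Jirak (2011) for linear processes and logarithmically many
lags, and by Xiao and Wu (2011) for $s_n=O(n^\eta)$ when
$\sum_{k\ge m}\delta_p(k)$ decays as a suitable power of $m$ for some $p>4$.
Bootstrap versions under weak dependence are due to Hill and Motegi (2020) and
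Zhang, Paparoditis and Politis (2021). The statistics $t_k$ have been studied at
finitely many lags; see Lobato, Nankervis and Savin (2001) and Dalla, Giraitis
and Phillips (2022).

The difficulty is that a Gumbel limit is sensitive to relative errors of order
$1/\log s_n$ in the variances. Without weak dependence the ratios $V_k/n$ may
fluctuate by more than that, and they may depend on which lags currently have
the largest autocovariances. We prove that studentization removes this effect,
except possibly on a final fraction of the sample of order
$\log\log s_n/\log s_n$. A doubly logarithmic condition on volatility forecasts
handles that fraction.

\subsection{Relations with Invariance Principles and Self-Normalization}

Rotar (1979) and Mossel, O'Donnell and Oleszkiewicz (2010) used Lindeberg's
method to show that a multilinear form with small influences hardly depends on
the law of its independent arguments. We extend this to stationary martingale
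differences. Related results are those of Giraitis, Taniguchi and Taqqu (2017)
on quadratic forms and Merlev\`ede, Peligrad and Peligrad (2015) on random
matrices.

Moderate deviation theorems for self-normalized martingales, such as that of
Fan, Grama, Liu and Shao (2019), need a nearly deterministic quadratic
variation, which is not available here. We use instead that $(V_k/n)_k$ is
itself an autocovariance sequence. By Maurey's sampling argument (Pisier, 1981)
such sequences form a set of small entropy, so all of its possible values can be
treated at once. Our smoothing of the maximum is a variant of the one in
Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013).

\subsection{A Summary of Results}

Section~\ref{sec:main} states the limit theorems, Section~\ref{sec:ex}
illustrates them, and Section~\ref{sec:proof} proves them. The comparison
principle is in Section~\ref{sec:comp}. Section~\ref{sec:cum} shows that
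summable physical dependence does not imply summable cumulants.
Section~\ref{sec:aux} contains two auxiliary lemmas.

\section{Main Results}\label{sec:main}

Unless stated otherwise, $(X_i,\FF_i)$ is a \emph{stationary ergodic martingale
difference sequence} with $0<\E X_0^4<\infty$. Thus $X_i=X_0\circ\mathsf T^i$
and $\FF_i=\mathsf T^{-i}\FF_0$ for an invertible ergodic measure preserving map
$\mathsf T$, the $\FF_i$ increase, $X_0$ is $\FF_0$-measurable, and
$\E(X_1|\FF_0)=0$. One may take the natural filtration. Write
$\|X\|_p=(\E|X|^p)^{1/p}$, $\|X\|=\|X\|_2$ and $\FF_{-\infty}=\bigcap_i\FF_i$.
Define
\[
 h_i=\E(X_i^2|\FF_{-\infty}),\qquad\beta(m)=\|\E(X_m^2|\FF_0)-h_m\|.
\]
By reverse martingale convergence, $\beta(m)\to0$ \emph{always}. If
$\FF_{-\infty}$ is trivial, then $h_i=\gamma_0$.

\subsection{Maximum of studentized autocovariances}

\begin{theorem}\label{thm:max}
Assume $\|X_0\|_p<\infty$ for some $p>4$, and $h_0\ge h_*$ almost surely for a
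constant $h_*>0$. Let $s_n\to\infty$ and $s_n=O(n^\eta)$ for some $0<\eta<1$.
Then
\begin{equation}\label{eq:order}
 \max_{1\le k\le s_n}t_k^2=2\log s_n+O_P(\log\log s_n).
\end{equation}
If in addition
\begin{equation}\label{eq:loglog}
 \beta(m)\log\log m\to0,
\end{equation}
then for all $x\in\R$,
\begin{equation}\label{eq:gumbel}
 P\Big(\max_{1\le k\le s_n}|t_k|\le a_{2s_n}x+b_{2s_n}\Big)\to\exp(-e^{-x}).
\end{equation}
\end{theorem}

No relation among $\eta$, $p$ and the dependence is required. We do not know
whether \eqref{eq:loglog} can be dropped. A logarithmic rate gives Wu's
conjecture in its original form.

\begin{corollary}\label{cor:wu}
In the setting of Theorem~\ref{thm:max}, if $h_0=\gamma_0$ and
$\beta(m)\log m\to0$, then \eqref{eq:wu} holds.
\end{corollary}

\subsection{Box--Pierce tests}

The next theorem uses only the standing assumptions.

\begin{theorem}\label{thm:bp}
If $s_n\to\infty$ and $s_n/n\to0$, then
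\[
 T_n:=\frac{\sum_{k=1}^{s_n}(R_k^2-V_k)}{\big(2\sum_{k=1}^{s_n}V_k^2\big)^{1/2}}
 \Rightarrow\NN(0,1).
\]
\end{theorem}

Centering and scaling of this robust type go back at least to Hong and Lee
(2005). The test that rejects for large $T_n$ is consistent against every
stationary ergodic process with four moments and a nonzero autocorrelation.
Indeed, $\sum_kR_k^2$ is then at least of order $n^2$, while
$\max_kV_k\le\sum_iX_i^4=O(n)$.

\begin{theorem}\label{thm:iff}
Let $c_k=\Cov(X_0^2,X_k^2)$. The convergence \eqref{eq:hong} holds for all
sequences $s_n\to\infty$ with $s_n=O(n^{4/5})$ if and only if
\begin{equation}\label{eq:iff}
 \sum_{k=1}^sc_k=o(\sqrt s)\quad\text{and}\quad\sum_{k=1}^sc_k^2=o(s)
 \qquad\text{as }s\to\infty.
\end{equation}
If $\sum_k|c_k|<\infty$, it holds for all $s_n\to\infty$ with $s_n/n\to0$.
\end{theorem}

In model checking the $X_i$ are not observed. Let
$Y_i=\mu+\sum_{l\ge0}\psi_lX_{i-l}$ be a causal invertible ARMA process with
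innovations $X_i$. Suppose that $\mu$ and the ARMA coefficients are estimated
with error $O_P(n^{-1/2})$. The residuals are
$\hat X_i=\sum_{l=0}^{i-1}\hat\pi_l(Y_{i-l}-\hat\mu)$, where $\hat\pi$ is the
fitted inverse filter. Subtracting the sample mean is a special case.

\begin{corollary}\label{cor:res}
Theorem~\ref{thm:bp} holds for the statistic computed from the residuals. So
does Theorem~\ref{thm:max}, provided $\E X_0^2X_k^2>0$ for all $k$.
\end{corollary}

\begin{remark}
The martingale structure is essential to our proofs. Shao (2011) and Xiao and Wu
(2011) also cover weakly dependent processes that lack it, and that part of
their work is not contained in ours.
\end{remark}

\section{Examples}\label{sec:ex}

\emph{Causal processes.} Suppose $X_i=g(\ldots,\epsilon_{i-1},\epsilon_i)$ with
iid $\epsilon_j$ generating the filtration. The measure $\delta_p(k)$ is the
$\LL^p$ norm of the change in $X_k$ when $\epsilon_0$ is replaced by an
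independent copy. Here $h_0=\gamma_0$, and orthogonality of martingale
projections gives $\beta(m)^2\le4\|X_0\|_4^2\sum_{k\ge m}\delta_4(k)^2$. So
\eqref{eq:loglog} holds if this tail sum is $o((\log\log m)^{-2})$.

\emph{Long memory stochastic volatility} (Breidt, Crato and de Lima, 1998). Let
$X_i=\epsilon_i\exp(W_i/2)$ and $W_i=\sum_{j\ge0}\alpha_j\zeta_{i-j}$, where all
$\epsilon_j,\zeta_j$ are independent standard normal and
$\alpha_j\sim j^{d-1}$, $0<d<1/2$. Then $\sum_k\delta_4(k)=\infty$, while
$\beta(m)\asymp m^{d-1/2}$ and $c_k\asymp k^{2d-1}$. Theorems~\ref{thm:max}
and~\ref{thm:bp} apply for every $d$. By Theorem~\ref{thm:iff}, Hong's
normalization is valid precisely when $d<1/4$. For $d>1/4$, the proof of that
theorem shows that the classical test rejects a true null hypothesis with
probability tending to one if $s_n$ grows slowly.

\emph{Seasonal volatility.} Let $X_i=\sqrt{h_i}\,\epsilon_i$, where $h_i$
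alternates between $1/2$ and $3/2$ with an independent uniform phase, and the
$\epsilon_i$ are iid standard normal. Then $\beta(m)=0$ for $m\ge1$, so
Theorems~\ref{thm:max} and~\ref{thm:bp} apply. Since $c_k=(-1)^k/4$, only the
second condition in \eqref{eq:iff} fails.

\section{Proofs}\label{sec:proof}

We write $s=s_n$ and take $n$ large. The letters $C,c$ denote positive constants
that do not depend on $n$ and may change between occurrences. The $\ell^q$ norm
of a vector or sequence is $|\cdot|_q$, and $Z$ is a standard normal variable.
The abbreviation w.h.p.\ means with probability tending to one. Put
$B=1+\E X_0^4$ and $H_k=\sum_{i=k+1}^nh_{i-k}h_i$.

\subsection{Some Useful Inequalities}

Let $(Y_j)$ be a finite sequence of martingale differences. If $(U_j)$ is
predictable, Theorem 21.1 of Burkholder (1973) and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:burk}
 \E\max_t\Big|\sum_{j\le t}Y_jU_j\Big|^4
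 \le C\,\E\Big[\sum_j\E(Y_j^4|\FF_{j-1})\cdot\sum_jU_j^4\Big].
\end{equation}
Theorem 2.1 of Bercu and Touati (2008) states that, for square integrable $Y_j$
and $x,y>0$,
\begin{equation}\label{eq:bt}
 P\Big(\Big|\sum_jY_j\Big|\ge x,\ \sum_j[Y_j^2+\E(Y_j^2|\FF_{j-1})]\le y\Big)
 \le2e^{-x^2/(2y)}.
\end{equation}
If there are $N$ terms and $|Y_j|\le a$, Azuma's inequality gives
$P(\max_t|\sum_{j\le t}Y_j|\ge x)\le2e^{-x^2/(2Na^2)}$. Hence the largest of
$s\ge2$ such sums has $\LL^3$ norm at most $Ca\sqrt{N\log s}$.

\subsection{Proof of Theorem~\ref{thm:max}}

\subsubsection*{Outline}

Put $L=\log s$, $m=\lceil\sqrt s\,\rceil$ and $\KK=\{m,\ldots,s\}$. Define $z$
by $sP(|Z|>z)=1$, so that $z^2=2L-\log L-\log\pi+o(1)$. Then \eqref{eq:gumbel}
says that $z(\max_k|t_k|-z)$ is asymptotically Gumbel. We often use that
$n^{-c}$ times any power of $L$ tends to zero.

\paragraph{Step 1: Truncation.}
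Let $K=L^{8/(p-4)}$, $h_j'=\min(h_j,K^2)$ and
\begin{equation}\label{eq:trunc}
 X_j'=X_jI\{|X_j|\le K\}-\E(X_jI\{|X_j|\le K\}|\FF_{j-1}).
\end{equation}
Then $|X_j'|\le2K$ and $\|X_0-X_0'\|_4+\|h_0-h_0'\|\le CL^{-2}$. Set
$\chi_j=X_j'I\{j\ge1\}$ and
\[
 \xi_{j,k}=n^{-1/2}\chi_j\chi_{j-k},\qquad M_k(j)=\sum_{i\le j}\xi_{i,k},\qquad
 A_k(j)=\sum_{i\le j}\xi_{i,k}^2 .
\]

\begin{lemma}\label{lem:trunc}
We have $\max_{k\le s}|R_k/\sqrt n-M_k(n)|=O_P(L^{-3/2})$ and
\[
 \max_{k\le s}\frac1n\sum_{j=k+1}^n\big(|X_j^2X_{j-k}^2-\chi_j^2\chi_{j-k}^2|
 +|h_jh_{j-k}-h_j'h_{j-k}'|\big)=O_P(L^{-2}).
\]
\end{lemma}

\paragraph{Step 2: A good event.}
Fix $\eta'\in(\eta,1)$, let $\ell=\lfloor n^{\eta'}\rfloor$, and split $(0,n]$
into blocks of lengths between $\ell$ and $2\ell$. Define
\[
 E_k^*=\sup_{|\lambda|\le L}\ \max_{0\le j\le n}
 \exp\{\lambda M_k(j)-\lambda^2A_k(j)/2\}.
\]

\begin{lemma}\label{lem:good}
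For some $c>0$, the following event $\Omega_n$ holds w.h.p.
\begin{itemize}
\item[(a)] $\sum_{j=1}^n\chi_j^4\le Bn$ and $\sum_{j=1}^nh_j'^2\le Bn$.
\item[(b)] $\sum_{k\le s}E_k^*\le sL^3$ and $\max_{k<m}E_k^*\le mL^2$.
\item[(c)] For every block $J=(j_0,j_1]$ and all distinct $k,l\le s$,
\[
 \max_{j\in J}|M_k(j)-M_k(j_0)|+A_k(j_1)-A_k(j_0)\le n^{-c},\qquad
 \Big|\sum_{j\in J}\chi_{j-k}\chi_{j-l}\Big|\le\ell n^{-c}.
\]
\end{itemize}
On $\Omega_n$, for all $k\le s$ and $j\le n$,
\begin{equation}\label{eq:barrier}
 |M_k(j)|\le(z+4z^{-1}\log L)\sqrt y\quad\text{whenever }y\ge\max\{A_k(j),3/L\}.
\end{equation}
Moreover, $\max_{k<m}|t_k|\le3z/4$ w.h.p.
\end{lemma}

\paragraph{Step 3: A law of large numbers, uniform in the terminal variances.}
Fix $\kappa\ge2$ and $\theta>0$. Constants $C$ may depend on them. Let
\[
 f(t)=\theta\big(e^{\kappa z(t-z)}+e^{\kappa z(-t-z)}\big),\qquad\psi=1-e^{-f},
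 \qquad u_v(x,y)=\E\,\psi\Big(\frac{x+\sqrt{v-y}\,Z}{\sqrt v}\Big),\quad y\le v.
\]
Thus $u_v(x,y)$ is a smoothed probability of ending above the level $z$, for a
martingale at position $x$ with quadratic variation $y$ whose terminal quadratic
variation will be $v$. Its initial value $u_v(0,0)=\E\psi(Z)$ does not depend on
$v$.

Put $v_-=h_*^2/2$ and $v_+=2B+1$. Take the $L^{-2}$-net of the set
$\mathcal A_{2B}$ given by Lemma~\ref{lem:net}, and let $\VV$ consist of its
elements $v=(v_k)$ with $v_-\le v_k\le v_+$ for all $k\in\KK$. Then
$|\VV|\le\exp(CL^6)$. Let
\[
 \Delta=\frac{32v_+b\log L}{L},\qquad b=17+\frac{32}{p-4}.
\]
Given a nonrandom block endpoint $N$, call $v\in\VV$ \emph{admissible} if
$v_k\ge A_k(N)+\Delta$ for all $k\in\KK$. This is a random property.

\begin{lemma}\label{lem:lln}
W.h.p., for all admissible $v$ simultaneously, the numbers
$u_k=u_{v_k}(M_k(N),A_k(N))$ satisfy
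\[
 \max_{k\in\KK}u_k\le1/L,\qquad
 \Big|\sum_{k\in\KK}u_k-|\KK|\,\E\psi(Z)\Big|\le2/L.
\]
Also $|\KK|\,\E\psi(Z)\to\Gamma(1-1/\kappa)\theta^{1/\kappa}$.
\end{lemma}

\paragraph{Step 4: The last stretch of the sample.}
Only this step uses \eqref{eq:loglog}. Let $N$ be the largest block endpoint
with $n-N\ge2n\Delta/h_*^2$. Then $n-N\le Cn\Delta$, and
\[
 d_k:=\frac1n\sum_{j=N+1}^nh_j'h_{j-k}'\ge2\Delta.
\]
Let $v$ be the first element of $\VV$ within $L^{-2}$ of $(A_k(N)+d_k)_{k\le s}$
in the maximum norm. If there is none, let $v_k\equiv v_-$. The vector $v$ is
$\FF_N$-measurable and does not depend on $\kappa$ or $\theta$.

\begin{lemma}\label{lem:last}
W.h.p.\ such an element of $\VV$ exists and is admissible. Under
\eqref{eq:loglog}, $\max_{k\in\KK}|V_k/n-v_k|=o_P(1/L)$, and
\begin{equation}\label{eq:last}
 \E\prod_{k\in\KK}\big[1-\psi(M_k(n)/\sqrt{v_k})\big]
 -\E\prod_{k\in\KK}\big[1-u_{v_k}(M_k(N),v_k-d_k)\big]\to0.
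\end{equation}
\end{lemma}

\subsubsection{Step 1: Truncation}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
H\"older's inequality bounds the average in the second assertion by a variable
that does not depend on $k$ and has mean $O(L^{-2})$. For the first, put
$X''=X-X'$. Then
$R_k-\sqrt nM_k(n)=\sum_{j=k+1}^n(X_j''X_{j-k}+X_j'X_{j-k}'')$ is a martingale.
Its total and predictable quadratic variations are likewise bounded, for all
$k$, by one variable with mean $O(nL^{-4})$. Apply \eqref{eq:bt} with $y$ a
large multiple of $nL^{-4}$ and $x=2\sqrt{yL}$, and sum over $k\le s$.
\end{proof}

\subsubsection{Step 2: A good event}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Part (a) follows from the ergodic theorem and $\|X_0-X_0'\|_4\to0$. It implies
$A_k(n)\le B$ for all $k$. Part (c) follows from $|\chi_j|\le2K$ and Azuma's
inequality, for any $c<\min(\eta',1-\eta')/2$.

For an integer $|\lambda|\le L+1$, the process
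$\prod_{i\le j}(1+\lambda\xi_{i,k})$ is a positive martingale with mean one.
Since $\sum_i|\lambda\xi_{i,k}|^3\le CL^3K^6n^{-1/2}$, it is at least
$\frac12\exp\{\lambda M_k(j)-\lambda^2A_k(j)/2\}$. Under (a), this exponent
exceeds its linear interpolation between consecutive integers $\lambda$ by at
most $B/8$. Doob's inequality therefore gives
\[
 P(E_k^*>x\text{ and (a) holds})\le CL/x .
\]
This yields the second half of (b). It also shows that $\max_kE_k^*\le s^2$
w.h.p., and that $\E[\min(E_k^*,s^2);\text{(a)}]\le CL^2$. Markov's inequality
now gives the first half.

Take $\lambda=\pm(2\log(sL^3)/y)^{1/2}$ in the definition of $E_k^*$. We obtain
$|M_k(j)|\le(2y\log(sL^3))^{1/2}$, which implies \eqref{eq:barrier}. For $k<m$
we may replace $sL^3$ by $mL^2$, and the bound becomes $0.72z\sqrt y$.

Given $\epsilon>0$, by \eqref{eq:VH} there is a $k_0$ such that
$\min_{k_0\le k\le s}V_k/n\ge v_-$ with probability at least $1-\epsilon$ for
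large $n$. On that event, Lemma~\ref{lem:trunc} gives
$\max_{k_0\le k<m}|t_k|\le0.72z+o_P(1)$. For fixed $k$, either $t_k=0$ almost
surely or $V_k/n$ has a positive limit. Since $\E R_k^2\le Bn$, we have
$t_k=O_P(1)$ in both cases. The last assertion follows.
\end{proof}

\subsubsection{Step 3: A law of large numbers}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
The density of $z(|Z|-z)$ at $y>-z^2$ is $(1+o(1))s^{-1}e^{-y-y^2/(2z^2)}$, and
$\psi(t)\le\min\{1,2\theta e^{\kappa z(|t|-z)}\}$. By dominated convergence,
\[
 s\,\E\psi(Z)\to\int_\R\big(1-\exp(-\theta e^{\kappa y})\big)e^{-y}\,dy
 =\Gamma(1-1/\kappa)\theta^{1/\kappa}.
\]

Let $v\in[v_-,v_+]$. Since $|f^{(r)}|\le(\kappa z)^rf$, we have
$|\psi^{(r)}|\le Cz^r\psi$ for $r\le4$. Hence
\begin{equation}\label{eq:heat}
 \partial_yu_v=-\tfrac12\partial_x^2u_v,\qquad
 |\partial_x^ru_v|\le Cz^ru_v\quad(r\le4).
\end{equation}
In particular, $\log u_v$ has Lipschitz constant $Cz$ in $x$ and $Cz^2$ in $y$.
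Also $\psi(t)\le Ce^{a(|t|-z)}$ for $0\le a\le2z$, and so
\begin{equation}\label{eq:chernoff}
 u_v(x,y)\le C\exp\{\lambda(|x|-z\sqrt v)+\lambda^2(v-y)/2\},
 \qquad0\le\lambda\le2z/\sqrt v.
\end{equation}

Until the last paragraph we argue pathwise on $\Omega_n$, with $v\in\VV$
admissible, $k\in\KK$ and $j\le N$. Let $u_k(j)$ and $w_k(j)$ be the values of
$u_{v_k}$ and $\partial_xu_{v_k}$ at $(M_k(j),A_k(j))$.

\emph{Two bounds on $u_k(j)$.} The choice $\lambda=z/\sqrt{v_k}$ in
\eqref{eq:chernoff}, together with (b), gives
\begin{equation}\label{eq:envelope}
 u_k(j)\le q_k:=Ce^{-z^2/2}E_k^*,\qquad\sum_kq_k\le L^4 .
\end{equation}
Next put $d=v_k-A_k(j)\ge\Delta$. By \eqref{eq:barrier} with $y=v_k-d/2$,
\[
 |M_k(j)|-z\sqrt{v_k}\le4z^{-1}\sqrt{v_k}\log L-zd/(4\sqrt{v_k}).
\]
The choice $\lambda=z/(4\sqrt{v_k})$ in \eqref{eq:chernoff} now gives
\begin{equation}\label{eq:small}
 u_k(j)\le CL\exp\{-z^2d/(32v_k)\}\le CL^{1-b}.
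\end{equation}
This proves the bound on $\max_ku_k$.

\emph{Martingale representation.} At time $j$ the point $(M_k,A_k)$ moves by
$(\xi_{j,k},\xi_{j,k}^2)$. By \eqref{eq:heat}, the terms of order $\xi_{j,k}^2$
cancel in Taylor's formula, and
\[
 |u_k(j)-u_k(j-1)-w_k(j-1)\xi_{j,k}|\le Cz^3q_k|\xi_{j,k}|^3 .
\]
As $|\xi_{j,k}|\le4K^2/\sqrt n$, summation gives
\begin{equation}\label{eq:ito}
 \Big|\sum_ku_k(N)-|\KK|\,\E\psi(Z)-\sum_{j\le N}D_j\Big|\le\frac1L,
 \qquad D_j=\sum_kw_k(j-1)\xi_{j,k}.
\end{equation}

\emph{Quadratic variation.} By \eqref{eq:heat}, \eqref{eq:envelope} and
\eqref{eq:small}, we have $|w(j)|_1\le L^5$ and $|w(j)|_2^2\le CL^{6-b}$. Within
a block $J=(j_0,j_1]$, part (c) gives $|w_k(j)-w_k(j_0)|\le Cz^3n^{-c}q_k$.
Replace $w(j-1)$ by $w(j_0)$, expand the square, and use the second half of (c):
\[
 \sum_{j\in J}D_j^2
 \le\frac{8K^2}n\sum_{j\in J}\Big(\sum_kw_k(j_0)\chi_{j-k}\Big)^2
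   +\frac\ell n\,n^{-c}
 \le\frac\ell n\big(CK^4|w(j_0)|_2^2+n^{-c/2}\big).
\]
By the choice of $b$, $K^4L^{6-b}=L^{-11}$. Hence
$\sum_{j\le N}D_j^2\le L^{-10}$.

\emph{Union bound.} Now fix any $v\in\VV$. Define $D_j$ on the whole probability
space by the formula in \eqref{eq:ito}, except that $D_j=0$ if $A_k(j-1)>v_k$
for some $k\in\KK$ or if $|w(j-1)|_1>L^5$. This changes nothing on $\Omega_n$
when $v$ is admissible. The $D_j$ are martingale differences bounded by
$4K^2L^5/\sqrt n$. Since $e^{x-x^2}\le1+x$ for $|x|\le1/2$, we have
$\E\exp(\lambda\sum D_j-\lambda^2\sum D_j^2)\le1$ for $\lambda=\pm L^9/2$.
Therefore
\[
 P\Big(\Big|\sum_{j\le N}D_j\Big|>1/L,\ \sum_{j\le N}D_j^2\le L^{-10}\Big)
 \le2e^{-L^8/4}.
\]
The sum of these bounds over $v\in\VV$ tends to zero. By \eqref{eq:ito}, the
lemma follows.
\end{proof}

\subsubsection{Step 4: The last stretch}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
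By (a) and Lemma~\ref{lem:net}, the vectors $(A_k(N))$ and $(d_k)$ lie in
$\mathcal A_B$, so their sum lies in $\mathcal A_{2B}$. By
Lemmas~\ref{lem:trunc} and~\ref{lem:forecast},
$\min_{k\in\KK}A_k(N)\ge h_*^2-o_P(1)$. As $d_k\ge2\Delta$, the first assertion
follows. The same two lemmas, the latter applied to $(N,n]$, give
\[
 \max_{k\in\KK}|V_k/n-v_k|=O_P\big(\Delta\beta(m)+L^{-2}\big)=o_P(1/L),
\]
because \eqref{eq:loglog} implies $\beta(m)\log L\to0$.

For \eqref{eq:last}, let $F(x)=e^{-W(x)}$ with
$W(x)=\sum_{k\in\KK}f(x_k/\sqrt{v_k})$. For $1\le r\le3$,
\begin{equation}\label{eq:deriv}
 \sum_{k_1,\ldots,k_r}|\partial_{k_1}\cdots\partial_{k_r}F|
 \le Cz^r(W+\cdots+W^r)e^{-W}\le Cz^r .
\end{equation}
For each block $J=(j_0,j_1]\subset(N,n]$ put $Y_k^J=M_k(j_1)-M_k(j_0)$,
$d_k^J=n^{-1}\sum_{j\in J}h_j'h_{j-k}'$ and $G_k^J=(d_k^J)^{1/2}\zeta_k^J$. Here
the $\zeta_k^J$ are iid standard normal and independent of all the $\FF_i$. The
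left side of \eqref{eq:last} equals
\[
 \E F\Big(M(N)+\sum_JY^J\Big)-\E F\Big(M(N)+\sum_JG^J\Big).
\]
Replace $Y^J$ by $G^J$ one block at a time, starting from the last. In each
replacement, expand $F$ about $M(j_0)$ plus the Gaussian vectors of the later
blocks, and condition on $\FF_{j_0}$ and these vectors. The first order terms
vanish. By \eqref{eq:deriv} and Azuma's inequality, the error is at most
\begin{equation}\label{eq:block}
 Cz^2\,\E\max_{k,l\in\KK}\big|\E(Y_k^JY_l^J|\FF_{j_0})-d_k^JI\{k=l\}\big|
 +Cz^3(K^4L\ell/n)^{3/2}.
\end{equation}
We have $\E(Y_k^JY_l^J|\FF_{j_0})
=n^{-1}\sum_{j\in J}\E(\chi_j^2\chi_{j-k}\chi_{j-l}|\FF_{j_0})$. The first $2s$
terms of this sum and of $d_k^J$ contribute at most $CK^4s/n$. Let
$g_j=\E(X_j'^2|\FF_{j-m})-h_j'$, so that $\|g_j\|\le\beta(m)+CL^{-2}$. If
$j>j_0+2s$ and $k,l\in\KK$, conditioning first on $\FF_{j-m}$ gives
\[
 \E(\chi_j^2\chi_{j-k}\chi_{j-l}|\FF_{j_0})-h_j'h_{j-k}'I\{k=l\}
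 =\E\big(g_j\chi_{j-k}\chi_{j-l}+h_j'g_{j-k}I\{k=l\}\,\big|\,\FF_{j_0}\big).
\]
By H\"older's inequality,
\[
 \E\max_{k,l}\sum_{j\in J}\big(|g_j\chi_{j-k}\chi_{j-l}|+h_j'|g_{j-k}|\big)
 \le C\ell\|g_0\|.
\]
There are at most $Cn\Delta/\ell$ blocks. So the errors \eqref{eq:block} add up
to at most
\[
 Cz^2\Delta\big(\beta(m)+L^{-2}+K^4s/\ell\big)+n^{-c}\to0.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:max} and Corollary~\ref{cor:wu}}

\begin{proof}[Proof of \eqref{eq:gumbel}]
Take $N$ and $v$ from Step 4, and put $\tilde t_k=M_k(n)/\sqrt{v_k}$. By
Lemmas~\ref{lem:trunc}, \ref{lem:good} and~\ref{lem:last},
$\max_{k\in\KK}|t_k-\tilde t_k|=o_P(1/z)$, and the lags $k<m$ can be ignored. It
remains to find the limit of $\Lambda_n=z(\max_{k\in\KK}|\tilde t_k|-z)$. Let
\[
 W_\kappa=\sum_{k\in\KK}\big(e^{\kappa z(\tilde t_k-z)}
 +e^{\kappa z(-\tilde t_k-z)}\big).
\]
The first expectation in \eqref{eq:last} is $\E e^{-\theta W_\kappa}$. In the
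second, $|v_k-d_k-A_k(N)|\le L^{-2}$ w.h.p. By \eqref{eq:heat}, replacing
$v_k-d_k$ by $A_k(N)$ multiplies each $u_{v_k}$ by $1+O(1/L)$.
Lemma~\ref{lem:lln} then gives
\[
 \E e^{-\theta W_\kappa}\to\exp\{-\Gamma(1-1/\kappa)\theta^{1/\kappa}\}
 \qquad(\theta>0,\ \kappa\ge2).
\]
The limit is the Laplace transform of $\sum_i\Gamma_i^{-\kappa}$, where
$\Gamma_1<\Gamma_2<\cdots$ is a unit Poisson process on $(0,\infty)$. Hence
$W_\kappa\Rightarrow\sum_i\Gamma_i^{-\kappa}$. For $\kappa>2$,
\[
 \frac{\log W_\kappa-\log W_2}{\kappa-2}\le\Lambda_n\le\frac{\log W_\kappa}\kappa .
\]
Let $n\to\infty$ and then $\kappa\to\infty$. The sequence $\log W_2$ is tight,
and $\kappa^{-1}\log\sum_i\Gamma_i^{-\kappa}\to-\log\Gamma_1$ almost surely.
Thus $\Lambda_n\Rightarrow-\log\Gamma_1$, which has the Gumbel law.
\end{proof}

\begin{proof}[Proof of \eqref{eq:order}]
By Lemmas~\ref{lem:trunc}, \ref{lem:good} and~\ref{lem:forecast}, we have
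$\min_{k\in\KK}A_k(n)\ge h_*^2-o_P(1)$, and it suffices to consider
$\max_{k\in\KK}|M_k(n)|/\sqrt{A_k(n)}$. The upper bound is \eqref{eq:barrier}.

For the lower bound, use Lemma~\ref{lem:lln} with $N=n$, $\kappa=2$ and
$\theta=1$. W.h.p.\ some $v\in\VV$ is within $L^{-2}$ of $(A_k(n)+2\Delta)_k$.
It is admissible, and $e_k:=v_k-A_k(n)\in[\Delta,3\Delta]$. Put
$\lambda_k=z/\sqrt{v_k}$. Suppose that $z\sqrt{v_k}-|M_k(n)|\ge2\lambda_ke_k$
for all $k\in\KK$. Then the exponent in \eqref{eq:chernoff} is smaller at
$2\lambda_k$ than at $\lambda_k$ by at least $\lambda_k^2e_k/2\ge16b\log L$. So
on $\Omega_n$ we get $\sum_ku_k\le L^{4-16b}$ from \eqref{eq:envelope}. By
Lemma~\ref{lem:lln}, the probability of this tends to zero. Hence w.h.p.\ some
$k\in\KK$ has $|M_k(n)|/\sqrt{A_k(n)}\ge z(1-6\Delta/v_-)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wu}]
Lemma~\ref{lem:forecast}, applied to $(s,n]$ with the present $m$ and $K$, gives
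$\max_{k\in\KK}|V_k/n-\gamma_0^2|=o_P(1/L)$. So
$\sqrt n\hat\gamma_k/\gamma_0=t_k+o_P(1/z)$ uniformly on $\KK$. By
\eqref{eq:VH}, Lemma~\ref{lem:good} and the tightness of $\sqrt n\hat\gamma_k$
for fixed $k$, w.h.p.\ $\max_{k<m}\sqrt n|\hat\gamma_k|/\gamma_0\le0.8z$.
\end{proof}

\subsection{Box--Pierce tests}

\subsubsection{Proof of Theorem~\ref{thm:bp}}

From now on $\chi_j=X_jI\{1\le j\le n\}$. Expanding the squares,
\[
 \sum_{k=1}^s(R_k^2-V_k)
 =2\sum_j\sum_{k=1}^s\sum_{r\ge1}\chi_j\chi_{j-k}\chi_{j-r}\chi_{j-k-r}
 =2Q'+2Q(X),
\]
where $Q'$ collects the terms with $r\le s$ and $Q(X)$ those with $r>s$.

\paragraph{Step 1: The terms with $r\le s$ are negligible.}
Fix $\epsilon>0$, and put $\mu_j=\E(\chi_j^4|\FF_{j-1})+\chi_{j-1}^4$. Let
$\tau$ be the first $t$ such that $\sum_{j\le t}\mu_j>2Bn$ or
$\sum_{t-s<j\le t}\mu_j>\epsilon n$. The ergodic theorem and $s=o(n)$ give
$\tau>n$ w.h.p. Since $\{j<\tau\}\in\FF_{j-1}$, the variables
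$Y_j=\chi_jI\{j<\tau\}$ are martingale differences. W.h.p.\ $Q'$ equals
$Q''=\sum_jY_j(2U_j+U_j')$, where
\[
 U_j=\sum_{k=1}^sY_{j-k}\sum_{r=k+1}^sY_{j-r}Y_{j-k-r},\qquad
 U_j'=I\{j<\tau\}\sum_{k=1}^sY_{j-k}^2Y_{j-2k}.
\]
The conditional fourth moments of any $s$ consecutive $Y_j$ sum to at most
$\epsilon n$. Two applications of \eqref{eq:burk} thus give
$\E U_j^4\le C(\epsilon n)^2s^2$. By the Cauchy--Schwarz inequality,
$U_j'^4\le(\epsilon n)^2s\sum_{k\le s}Y_{j-2k}^4$, so $\E U_j'^4$ obeys the same
bound. Therefore
\[
 \E Q''^2\le(2Bn)^{1/2}\Big(\sum_{j=1}^n\E(2U_j+U_j')^4\Big)^{1/2}
 \le C\epsilon n^2s,
\]
with $C$ free of $\epsilon$. Hence $Q'=o_P(n\sqrt s)$.

\paragraph{Step 2: Truncation.}
Let $X^{(1)},\ldots,X^{(4)}$ be stationary martingale difference sequences for
the same $\mathsf T$ and $(\FF_i)$, with $\|X_0^{(a)}\|_4\le1$. Let $\tilde Q$
be defined as $Q$, with the $a$th factor taken from $X^{(a)}$. We claim that
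\begin{equation}\label{eq:multi}
 \limsup_nP(|\tilde Q|>xn\sqrt s)\le C/x^2,\qquad x>0,
\end{equation}
for an absolute constant $C$. Let $Y^{(a)}$ be the restriction of $X^{(a)}$ to
$[1,n]$, set to zero from the first time that its accumulated conditional fourth
moments exceed $2n$. W.h.p.\ this stopping has no effect, and then
$\tilde Q=\sum_jY_j^{(1)}U_j$, where now
\[
 U_j=\sum_{k=1}^sY_{j-k}^{(2)}S_k(j-s-1),\qquad
 S_k(t)=\sum_{i\le t}Y_i^{(3)}Y_{i-k}^{(4)}.
\]
By \eqref{eq:burk}, $\E\max_tS_k(t)^4\le Cn^2$. Apply \eqref{eq:burk} to $U_j$
and sum over $j$. Each conditional fourth moment of $Y^{(2)}$ occurs at most $s$
times, so
\[
 \sum_j\E U_j^4\le Cns\sum_{k\le s}\E\max_tS_k(t)^4\le Cn^3s^2 .
\]
As in Step 1, $\E(\sum_jY_j^{(1)}U_j)^2\le Cn^2s$. This proves
\eqref{eq:multi}.

In particular, $Q(X)/(n\sqrt s)$ is tight. Define $X'$ by \eqref{eq:trunc}, now
with a fixed $K$. Since $\|X_0-X_0'\|_4\to0$ as $K\to\infty$, multilinearity and
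\eqref{eq:multi} give
\begin{equation}\label{eq:approx}
 \lim_{K\to\infty}\limsup_nP\big(|Q(X)-Q(X')|>\epsilon n\sqrt s\big)=0,
 \qquad\epsilon>0.
\end{equation}

\paragraph{Step 3: Normal comparison.}
The form $P_n=Q/(n\sqrt s)$ has coefficient $1/(n\sqrt s)$ on each set
$\{j-k-r,j-r,j-k,j\}\subset[1,n]$ with $k\le s<r$. There are at most $n^2s$ such
sets. A point lies in at most $4ns$ of them, a pair in at most $6n$, and a
triple in at most $4$. At most $2mn^2$ of them contain two points at distance
less than $m$. So in Theorem~\ref{thm:comp} we have $\iota\le4/n$ and
$\nu(m)\le2m/s$. Let $n\to\infty$ and then $m\to\infty$ in that theorem. It
allows us to replace $X_j'$ by $(h_j^K)^{1/2}\zeta_j$ in the conditional
characteristic function of $P_n(X')$ given $\FF_{-\infty}$, where
$h_j^K=\E(X_j'^2|\FF_{-\infty})\le4K^2$.

Given $\FF_{-\infty}$, the result is a multilinear form in the standard normal
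variables $\zeta_j$. Let $F_r$ be its symmetric coefficient array, written as a
matrix with $r$ indices for the rows and $4-r$ for the columns. By Theorem 1 of
Nualart and Peccati (2005), such forms with convergent variances are
asymptotically normal if the Hilbert--Schmidt norms of $F_rF_r^\top$ tend to
zero for $r=1,2$. The Hilbert--Schmidt norm of $F_r$ is bounded. Its squared
operator norm is at most the product of its largest row and column sums. By the
counts above, this is $O(1/n)$ for $r=1$ and $O(1/s)$ for $r=2$. So the
criterion applies along any subsequence on which the variance converges.

The variance is $(2n^2s)^{-1}\sum_{k\le s}(H_k^K)^2+O(s/n)$, where $H_k^K$ is
$H_k$ with $h^K$ in place of $h$. By the Cauchy--Schwarz inequality,
$\E\max_k|H_k^K-H_k|/n\le C\|h_0^K-h_0\|$, which tends to zero as $K\to\infty$.
Together with \eqref{eq:approx}, this shows that for every $t\in\R$,
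\begin{equation}\label{eq:cf}
 \E\big|\E(e^{2\mathrm itP_n(X)}|\FF_{-\infty})-e^{-t^2\sigma_n^2}\big|\to0,
 \qquad\sigma_n^2=\frac1{n^2s}\sum_{k=1}^sH_k^2 .
\end{equation}

\paragraph{Step 4: The scale.}
Let $\hat\sigma_n^2=(n^2s)^{-1}\sum_{k\le s}V_k^2$. W.h.p.\ all $V_k$ and $H_k$
are at most $Bn$. So \eqref{eq:VH} gives $\hat\sigma_n-\sigma_n=o_P(1)$. By the
mean ergodic theorem applied to the inner average,
\[
 \hat\sigma_n\ge\frac1{ns}\sum_{k=1}^sV_k
 \ge\frac1n\sum_{j=s+1}^nX_j^2\Big(\frac1s\sum_{k=1}^sX_{j-k}^2\Big)
 =\gamma_0^2+o_P(1).
\]
Thus $\sigma_n\in[\gamma_0^2/2,B]$ w.h.p. As $P_n(X)$ is tight, we may
approximate $1/\sigma_n$ by an $\FF_{-\infty}$-measurable variable with values
in a fixed finite set, and apply \eqref{eq:cf} to each value. This gives
$\sqrt2P_n(X)/\sigma_n\Rightarrow\NN(0,1)$. By Step 1,
$T_n=\sqrt2P_n(X)/\hat\sigma_n+o_P(1)$, and the theorem follows.\qed

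\subsubsection{Proof of Theorem~\ref{thm:iff}}

Assume $\gamma_0=1$, so that $\hat\gamma_0\to1$. The left side of
\eqref{eq:hong} equals
\begin{equation}\label{eq:decomp}
 \hat\gamma_0^{-2}\big(\hat\sigma_nT_n+B_n/\sqrt{2s}\big),\qquad
 B_n=\frac1n\sum_{k=1}^s\big[V_k-(n-k)\hat\gamma_0^2\big].
\end{equation}

\emph{Necessity.} For fixed $k$, $V_k/n\to1+c_k$ almost surely. Let $s_n$
increase through all positive integers so slowly that
\[
 B_n=\sum_{k\le s}c_k+o_P(1),\qquad
 \hat\sigma_n^2=\frac1s\sum_{k\le s}(1+c_k)^2+o_P(1).
\]
By Theorem~\ref{thm:bp} and convergence of types, \eqref{eq:hong} forces
$\sum_{k\le s}c_k=o(\sqrt s)$ and $s^{-1}\sum_{k\le s}(1+c_k)^2\to1$. These give
\eqref{eq:iff}.

\emph{Sufficiency.} We show that $B_n=o_P(\sqrt s)$ and $\hat\sigma_n\to1$. Put
$Y_i=X_i^2-1$, $\bar Y=\hat\gamma_0-1$ and
$\hat c_k=n^{-1}\sum_{i=k+1}^nY_{i-k}Y_i$. Then
\begin{equation}\label{eq:Vk}
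 V_k-(n-k)\hat\gamma_0^2=n\hat c_k+2k\bar Y-\sum_{i=1}^k(Y_i+Y_{n+1-i})
 -(n-k)\bar Y^2 .
\end{equation}
Let $v(m)=\max_{l\le m}\Var(Y_1+\cdots+Y_l)$. The first condition in
\eqref{eq:iff} gives $v(m)=o(m^{3/2})$. Hence, when $s=O(n^{4/5})$,
\[
 \E\Big|B_n-\sum_{k\le s}\hat c_k\Big|
 \le\frac{2s^2\sqrt{v(n)}}{n^2}+\frac{2s\sqrt{v(s)}}n+\frac{s\,v(n)}{n^2}
 =o(\sqrt s).
\]
If $\sum_k|c_k|<\infty$, then $v(m)=O(m)$, and $s=o(n)$ suffices here. The
restriction $s=O(n^{4/5})$ is not used again.

Let $\hat F$ be the measure on the circle with density
$(2\pi n)^{-1}|\sum_{j=1}^nY_je^{\mathrm ij\omega}|^2$. Its Fourier coefficients
are the $\hat c_k$. Let $D_m(\omega)=|\sum_{j=1}^me^{\mathrm ij\omega}|$. By
Parseval's identity, $\E\int D_m^2\,d\hat F\le2v(m)$ for $m\le n$. Consequently
$\E\hat F([-\pi/m,\pi/m])\le Cv(m)/m^2$. Since
$D_s(\omega)\le\min(s,\pi/|\omega|)$, a dyadic decomposition gives
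\[
 \E\Big|\sum_{k\le s}\hat c_k\Big|\le\E\int D_s\,d\hat F
 \le C\sum_{1\le2^r\le s}2^{-r}v(2^r)=o(\sqrt s).
\]
Thus $B_n=o_P(\sqrt s)$.

By the ergodic theorem, $\hat F$ converges weakly, almost surely, to the
spectral measure of $(Y_i)$. That measure has no atoms, by Wiener's lemma and
the second condition in \eqref{eq:iff}. Now
\[
 \frac1s\sum_{k=1}^s\hat c_k^2
 \le\frac1s\sum_{|k|<2s}\Big(1-\frac{|k|}{2s}\Big)\hat c_{|k|}^2
 =\iint\frac{D_{2s}(\omega-\omega')^2}{2s^2}\,d\hat F(\omega)\,d\hat F(\omega').
\]
The integrand is at most $2$, and tends to zero uniformly outside any
neighborhood of the diagonal. So the integral tends to zero. By \eqref{eq:Vk}
and the ergodic theorem, $\max_{k\le s}|V_k/n-1-\hat c_k|\to0$. Hence
$\hat\sigma_n\to1$, and \eqref{eq:decomp} completes the proof.\qed

\subsubsection{Proof of Corollary~\ref{cor:res}}

Let $\hat\chi$ be the sequence of residuals, extended by zero outside $[1,n]$.
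The filters $\hat\pi$ and $\psi$ decay geometrically, and $\hat\pi$ is analytic
in the parameters. So $\hat b=\hat\pi*\psi$ satisfies
$\sup_l\rho^{-l}|\hat b_l-I\{l=0\}|=O_P(n^{-1/2})$ for some $\rho<1$, and
\[
 \hat\chi=\hat b*\chi+\nu I_{[1,n]}+u,\qquad\nu=O_P(n^{-1/2}),\quad|u|_1=O_P(1).
\]
Here $\nu=(\mu-\hat\mu)\sum_l\hat\pi_l$, and $u$ collects the geometrically
decaying effects of the two ends of the sample. Write $\hat R_k,\hat V_k,\hat
t_k$ for the residual statistics. Norms of vectors indexed by $k$ refer to
$1\le k\le s$.

The lag $k$ product sum of $\hat b*\chi$ is $\sum_l\hat g_lR_{|k+l|}$, where
$|\hat g_l-I\{l=0\}|\le O_P(n^{-1/2})\rho^{|l|}$. We have $R_0=O_P(n)$ and
$\E R_k^2\le Bn$ for $k\ge1$. The terms of $\hat R_k$ that involve $\nu$ but not
$u$ are $O_P(1)$ uniformly in $k$, by Doob's inequality. Those that involve $u$
have $\ell^2$ norm $|u|_1O_P((sn)^{1/4})$, by H\"older's inequality. Thus
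\[
 |\hat R_k-R_k|\le O_P(\sqrt n)\rho^k+e_k,\qquad|e|_2=O_P((sn)^{1/4}).
\]
Next, $|\hat\chi-\chi-u|_4=O_P(n^{-1/4})$. So $\hat\chi^2-\chi^2$ is the sum of
a sequence with $\ell^2$ norm $O_P(1)$ and one with $\ell^1$ norm
$O_P(n^{1/4})$. Since $\chi^2$ and $\hat\chi^2$ have $\ell^2$ norms
$O_P(\sqrt n)$, we get $|\hat V-V|_2=O_P(\sqrt{sn}+n^{3/4})$.

When $s=o(n)$, these bounds change the numerator and the denominator of $T_n$ by
$o_P(n\sqrt s)$. This proves the first assertion. Under the assumptions of the
second, $\min_{k\le s}V_k/n$ is bounded away from zero in probability, by
\eqref{eq:VH}. Hence $\hat t_k-t_k=O_P(\rho^k+n^{-c})$ uniformly in $k$. This is
negligible on $\KK$, and the lags $k<m$ remain irrelevant by
Lemma~\ref{lem:good}.\qed

\section{A Normal Comparison Principle for Martingale Differences}
\label{sec:comp}

Let $P(x)=\sum_Ja_J\prod_{j\in J}x_j$, where $J$ runs over the $d$-element
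subsets of $\{1,\ldots,n\}$ and $\sum_Ja_J^2\le1$. Put
$\iota_j=\sum_{J\ni j}a_J^2$ and $\iota=\max_j\iota_j$. Let $\nu(m)$ be the sum
of $a_J^2$ over the sets $J$ that contain two points at distance less than $m$.
For independent variables only $\iota$ matters. The example
$n^{-1/2}\sum_jx_jx_{j-1}$ shows that in general $\nu(m)$ must enter as well.

\begin{theorem}\label{thm:comp}
Assume $|X_0|\le K$. Let $G_j=\sqrt{h_j}\,\zeta_j$, where the $\zeta_j$ are iid
standard normal and independent of all the $\FF_i$. If $|\phi''|,|\phi'''|\le1$,
then for every $m\ge1$,
\[
 \E\big|\E[\phi(P(X))-\phi(P(G))\,|\,\FF_{-\infty}]\big|
 \le C_{K,d}\big(\beta(m)+\sqrt{m\iota}+\sqrt{\nu(m)}\big).
\]
\end{theorem}

\begin{proof}
Each hybrid sequence $(X_1,\ldots,X_j,G_{j+1},\ldots,G_n)$ consists of
martingale differences with conditional fourth moments at most $3K^4$. For
martingale differences, Burkholder's inequality gives
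$\|\sum_iY_i\|_4^2\le C\sum_i\|Y_i\|_4^2$. By induction on the degree, the
$\LL^4$ norm of a multilinear form in a hybrid sequence is therefore at most
$C_{K,d}$ times the $\ell^2$ norm of its coefficients.

Write $P(X_1,\ldots,X_{j-1},x,G_{j+1},\ldots,G_n)=S_j+xU_j$, so that
$\|U_j\|_4^2\le C\iota_j$. Let $W$ be $\FF_{-\infty}$-measurable with $|W|\le1$.
The first order terms in Taylor's formula have mean zero, and
\[
 \E W[\phi(S_j+X_jU_j)-\phi(S_j+G_jU_j)]
 =\tfrac12\E W(X_j^2-h_j)\phi''(S_j)U_j^2+O(\iota_j^{3/2}).
\]
Obtain $S_j',U_j'$ from $S_j,U_j$ by setting $X_{j-m+1},\ldots,X_{j-1}$ to zero.
Then $\|S_j-S_j'\|^2\le Cm\iota$ and $\|U_j-U_j'\|^2\le C\nu_j$, for numbers
$\nu_j$ with $\sum_j\nu_j\le d\nu(m)$. Passing to $S_j',U_j'$ on the right side
costs at most $C(\iota_j\sqrt{m\iota}+\sqrt{\iota_j\nu_j})$.

The variable $W\phi''(S_j')U_j'^2$ is determined by $\FF_{j-m}$ and the
$\zeta_i$. Conditioning on these gives
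\[
 |\E W(X_j^2-h_j)\phi''(S_j')U_j'^2|\le\beta(m)\|U_j'\|_4^2\le C\beta(m)\iota_j .
\]
Sum over $j$, using $\sum_j\iota_j\le d$, and take the supremum over $W$.
\end{proof}

\section{Summability of Cumulants}\label{sec:cum}

The proof of \eqref{eq:hong} by Xiao and Wu (2011) passes through the property
\begin{equation}\label{eq:cum}
 \sum_{k_1,\ldots,k_d\in\Z}|\Cum(X_0,X_{k_1},\ldots,X_{k_d})|<\infty .
\end{equation}
They derived it for causal processes from
$\sum_kk^{d-1}\delta_{d+1}(k)<\infty$, and conjectured in their Section 6 that
$\sum_k\delta_{d+1}(k)<\infty$ is enough. The conjecture fails for every
$d\ge2$. In particular, a proof that relies on \eqref{eq:cum} cannot cover even
all martingale differences with short memory.

\begin{theorem}
For each $d\ge2$ there is a centered causal process that violates
\eqref{eq:cum} and has $\delta_p(k)=O(k^{-(d+1)/2})$ for all $p$. For each
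$d\ge3$ there is a causal martingale difference sequence that violates
\eqref{eq:cum} and has $\delta_p(k)=O(k^{-d/2})$ for all $p$.
\end{theorem}

\begin{proof}
Let the $\epsilon_i$ be iid standard normal. For $q\ge2$, let $J$ run over the
$q$-element sets of positive integers, and put
\[
 a_J=(\max J)^{-q},\qquad W_i^{(q)}=\sum_Ja_J\prod_{j\in J}\epsilon_{i-j}.
\]
Then $\sum_Ja_J=\sum_k\binom{k-1}{q-1}k^{-q}=\infty$, while
\[
 \sum_{J\ni k}a_J^2\le k^{-q-1}+\sum_{l>k}l^{-q-2}=O(k^{-q-1}).
\]
All $\LL^p$ norms are equivalent on Gaussian polynomials of a fixed degree. So
$W^{(q)}$ has $\delta_p(k)=O(k^{-(q+1)/2})$.

By the diagram formula (Peccati and Taqqu, 2011, Chapter 7), joint cumulants of
multilinear Gaussian forms with nonnegative coefficients are nonnegative. For
$X_i=\epsilon_i+W_i^{(d)}$, multilinearity of cumulants therefore gives
\[
 \Cum\big(X_0,(X_{-j})_{j\in J}\big)
 \ge\Cum\big(W_0^{(d)},(\epsilon_{-j})_{j\in J}\big)=a_J .
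\]
For the martingale differences $X_i=\epsilon_i(1+W_i^{(d-1)})$, we get
$\Cum(X_0,X_0,(X_{-j})_{j\in J})\ge a_J$ in the same way. Now sum over $J$.
\end{proof}

\section{Some Auxiliary Lemmas}\label{sec:aux}

The first lemma shows that, at large lags, the realized variances can be
forecast from the remote past.

\begin{lemma}\label{lem:forecast}
Let $s\ge2$, $1\le m\le s$ and $K>0$. For an integer interval $J$ with
$|J|\ge s$,
\[
 \E\max_{m\le k\le s}\frac1{|J|}
 \Big|\sum_{j\in J}(X_j^2X_{j-k}^2-h_jh_{j-k})\Big|
 \le C\Big(\beta(m)+\|X_0^2I\{|X_0|>K\}\|+K^4\sqrt{\frac{m\log s}{|J|}}\Big),
\]
where $C$ depends only on $\|X_0\|_4$. Consequently, if $s_n\to\infty$ and
$s_n/n\to0$,
\begin{equation}\label{eq:VH}
 \lim_{m\to\infty}\limsup_{n\to\infty}\E\max_{m\le k\le s_n}|V_k-H_k|/n=0.
\end{equation}
\end{lemma}

\begin{proof}
For stationary sequences $U$ and $U'$, the Cauchy--Schwarz inequality gives
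\begin{equation}\label{eq:cs}
 \E\max_{k\le s}\sum_{j\in J}|U_jU_{j-k}'|\le2|J|\,\|U_0\|\,\|U_0'\|.
\end{equation}
Let $Y_j=\min(X_j^2,K^2)$, $\bar Y_j=\E(Y_j|\FF_{j-m})$,
$Y_j^\infty=\E(Y_j|\FF_{-\infty})$ and $e=\|X_0^2I\{|X_0|>K\}\|$. Both
$\|X_0^2-Y_0\|$ and $\|h_0-Y_0^\infty\|$ are at most $e$, and
$\|\bar Y_0-Y_0^\infty\|\le\beta(m)+2e$. By \eqref{eq:cs}, at a cost of
$C(\beta(m)+e)$ we may replace the summand by
\[
 (Y_j-\bar Y_j)Y_{j-k}+Y_j^\infty(Y_{j-k}-\bar Y_{j-k}).
\]
For $k\ge m$, each of these two terms forms a martingale difference sequence
bounded by $K^4$ along every residue class of $j$ modulo $m$. By Azuma's
inequality, each class contributes at most $CK^4(|J|\log s/m)^{1/2}$ to the
expected maximum of the sum. Adding the $m$ classes proves the first claim.

For \eqref{eq:VH}, take $J=(s_n,n]$. The omitted terms are bounded by
$\sum_{j=1}^{s_n}(X_j^4+h_j^2)$. Let $n\to\infty$, and then $K,m\to\infty$.
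\end{proof}

For $B\ge1$, let $\mathcal A_B$ be the set of vectors
$(B\,\E\cos(k\omega+\varphi))_{1\le k\le s}$, where $(\omega,\varphi)$ is an
arbitrary random point of $[0,2\pi]^2$. It is convex, so
$\mathcal A_B+\mathcal A_B=\mathcal A_{2B}$. It contains the constant vectors
with entries in $[-B,B]$.

\begin{lemma}\label{lem:net}
If $f,g$ are finitely supported real sequences with $|f|_2|g|_2\le B$, then
$(\sum_jf_jg_{j-k})_{1\le k\le s}\in\mathcal A_B$. For $s\ge2$ and
$0<\epsilon<1$, the set $\mathcal A_B$ has an $\epsilon$-net in the maximum norm
with at most $\exp\{C(B/\epsilon)^2\log s\,\log(Bs/\epsilon)\}$ elements.
\end{lemma}

\begin{proof}
The sums $\sum_jf_jg_{j-k}$ are the Fourier coefficients of a complex measure.
By Parseval's identity, its total variation is at most $|f|_2|g|_2$. Write it in
polar form and take real parts. As $\mathcal A_B$ is convex and contains zero,
the first claim follows.

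Given a vector in $\mathcal A_B$, draw $r=\lceil C(B/\epsilon)^2\log s\rceil$
independent copies $(\omega_i,\varphi_i)$ of its random point. By Hoeffding's
inequality, with positive probability
$Br^{-1}\sum_{i\le r}\cos(k\omega_i+\varphi_i)$ is within $\epsilon/2$ of the
$k$th coordinate for all $k\le s$. Rounding each $\omega_i$ and $\varphi_i$ to a
grid of mesh $\epsilon/(4Bs)$ adds an error of at most $\epsilon/2$. There are
at most $(CBs/\epsilon)^{2r}$ rounded averages.
\end{proof}

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized
martingales with applications. \emph{Ann. Appl. Probab.} 18, 1848--1869.

Billingsley, P. (1961). The Lindeberg--L\'evy theorem for martingales.
\emph{Proc. Amer. Math. Soc.} 12, 788--792.

Box, G. E. P. and Pierce, D. A. (1970). Distribution of residual
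autocorrelations in autoregressive-integrated moving average time series models.
\emph{J. Amer. Statist. Assoc.} 65, 1509--1526.

Breidt, F. J., Crato, N. and de Lima, P. (1998). The detection and estimation of
long memory in stochastic volatility. \emph{J. Econometrics} 83, 325--348.

Burkholder, D. L. (1973). Distribution function inequalities for martingales.
\emph{Ann. Probab.} 1, 19--42.

Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations
and multiplier bootstrap for maxima of sums of high-dimensional random vectors.
\emph{Ann. Statist.} 41, 2786--2819.

Dalla, V., Giraitis, L. and Phillips, P. C. B. (2022). Robust tests for white
noise and cross-correlation. \emph{Econometric Theory} 38, 913--941.

Deo, R. S. (2000). Spectral tests of the martingale hypothesis under conditional
heteroscedasticity. \emph{J. Econometrics} 99, 291--315.

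Fan, X., Grama, I., Liu, Q. and Shao, Q.-M. (2019). Self-normalized Cram\'er
type moderate deviations for martingales. \emph{Bernoulli} 25, 2793--2823.

Giraitis, L., Taniguchi, M. and Taqqu, M. S. (2017). Asymptotic normality of
quadratic forms of martingale differences. \emph{Stat. Inference Stoch.
Process.} 20, 315--327.

Hill, J. B. and Motegi, K. (2020). A max-correlation white noise test for weakly
dependent time series. \emph{Econometric Theory} 36, 907--960.

Hong, Y. (1996). Consistent testing for serial correlation of unknown form.
\emph{Econometrica} 64, 837--864.

Hong, Y. and Lee, Y.-J. (2003). Consistent testing for serial correlation of
unknown form under general conditional heteroskedasticity. Preprint, Cornell
University.

Hong, Y. and Lee, Y.-J. (2005). Generalized spectral tests for conditional mean
models in time series with conditional heteroscedasticity of unknown form.
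\emph{Rev. Econom. Stud.} 72, 499--541.

Ibragimov, I. A. (1963). A central limit theorem for a class of dependent random
variables. \emph{Theory Probab. Appl.} 8, 83--89.

Jirak, M. (2011). On the maximum of covariance estimators. \emph{J. Multivariate
Anal.} 102, 1032--1046.

Lobato, I., Nankervis, J. C. and Savin, N. E. (2001). Testing for
autocorrelation using a modified Box--Pierce $Q$ test. \emph{Internat. Econom.
Rev.} 42, 187--205.

Merlev\`ede, F., Peligrad, C. and Peligrad, M. (2015). On the universality of
spectral limit for random matrices with martingale differences entries.
\emph{Random Matrices Theory Appl.} 4, 1550003.

Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of
functions with low influences: invariance and optimality. \emph{Ann. of Math.}
171, 295--341.

Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of
multiple stochastic integrals. \emph{Ann. Probab.} 33, 177--193.

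Peccati, G. and Taqqu, M. S. (2011). \emph{Wiener Chaos: Moments, Cumulants and
Diagrams}. Springer, Milan.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey.
\emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp. V. \'Ecole
Polytechnique.

Rotar, V. I. (1979). Limit theorems for polylinear forms. \emph{J. Multivariate
Anal.} 9, 511--530.

Shao, X. (2011). Testing for white noise under unknown dependence and its
applications to diagnostic checking for time series models. \emph{Econometric
Theory} 27, 312--343.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence.
\emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.

Wu, W. B. (2009). An asymptotic theory for sample covariances of Bernoulli
shifts. \emph{Stochastic Process. Appl.} 119, 453--467.

Xiao, H. and Wu, W. B. (2011). Asymptotic inference of autocovariances of
stationary processes. arXiv:1105.3423. Revised as: Portmanteau test and
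simultaneous inference for serial covariances. \emph{Statist. Sinica} 24 (2014),
577--599.

Zhang, Y., Paparoditis, E. and Politis, D. N. (2021). Simultaneous statistical
inference for second order parameters of time series under weak conditions.
arXiv:2110.14067.

\end{document}
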